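\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\irm}{{\rm i}}
\newcommand{\esp}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\lara}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}

\title[Weakly hyperbolic equations with $(t,x)$-dependent coefficients]
{Weakly hyperbolic equations of any order with coefficients depending on time and space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weakly hyperbolic equations of order $m$ whose coefficients depend on both $t$ and $x$, under the Colombini--Orr\`u condition on the roots and Levi conditions on the lower order terms. For coefficients smooth in $t$ and Gevrey in $x$ we prove Gevrey well-posedness with no restriction on the index. In one space dimension nothing else is assumed. In higher dimensions we add a structural condition which is automatic for time-dependent coefficients and which cannot be omitted. For coefficients of class $C^k$ in $t$ we obtain the range $s<\min\{2,1+k/m\}$, and we give conditions under which it becomes $s<1+k/m$. A third order counterexample shows that the bound $2$ cannot be improved in general, however large $k$ is. This is in contrast with the case of coefficients independent of $x$.
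\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{CP}
\left\{
\begin{array}{l}
Lu:=D_t^mu+\sum_{j=1}^{m}A_j(t,x,D_x)D_t^{m-j}u=f\quad\text{on }[0,T]\times\R^n,\\[1mm]
D_t^lu(0,x)=g_l(x),\quad l=0,\dots,m-1,
\end{array}
\right.
\end{equation}
where $m\ge2$, $D=-\irm\partial$, and $A_j$ is a differential operator of order $j$. We write $A_j=a_j+b_j$, with $a_j$ homogeneous of degree $j$ in $\xi$ and $b_j$ of lower degree. The roots of the principal symbol
\[
P=\tau^m+\sum_{j=1}^ma_j(t,x,\xi)\tau^{m-j}=\prod_{i=1}^m(\tau-\lambda_i(t,x,\xi))
\]
are assumed real, and are ordered so that $\lambda_1\le\dots\le\lambda_m$. We call \eqref{CP} well-posed in the Gevrey class $G^s$ if, for all $g_l\in G^s(\R^n)$ and $f\in C([0,T];G^s(\R^n))$, it has exactly one solution in $C^m([0,T];G^s(\R^n))$.

For sufficiently regular coefficients and arbitrary lower order terms, Bronshtein \cite{B2} proved well-posedness for $s<m/(m-1)$. Much more is true for special classes of equations with coefficients independent of $x$. The equation $u_{tt}=a(t)u_{xx}$ with $0\le a\in C^k$ is well-posed for $s<1+k/2$ by Colombini, Jannelli and Spagnolo \cite{CJS}, although it need not be $C^\infty$ well-posed even for smooth $a$, see \cite{CS}. For higher orders, Colombini and Orr\`u \cite{CO} introduced the condition
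\begin{equation}\label{CO}
\lambda_i^2+\lambda_j^2\le M(\lambda_i-\lambda_j)^2,\qquad i\ne j,
\end{equation}
under which Kinoshita and Spagnolo \cite{KS} treated homogeneous equations with non-analytic coefficients for $n=1$. Our starting point is the following extension of their result, due to Garetto and Ruzhansky. Here and below $e_j$ is the $j$-th elementary symmetric polynomial.

\begin{thm}[\cite{GR}]\label{thmGR}
Let the coefficients depend only on $t$, those of $a_j$ being in $C^k$, $k\ge2$, and those of $b_j$ continuous. Suppose that \eqref{CO} holds and that, for large $|\xi|$,
\begin{equation}\label{LeviGR}
|b_j|\le C\sum_{i=1}^m|e_{j-1}(\lambda_1,\dots,\lambda_{i-1},\lambda_{i+1},\dots,\lambda_m)|,\qquad j=1,\dots,m.
\end{equation}
Then \eqref{CP}, with $f=0$, is well-posed in $G^s$ for $s<1+\frac{k}{2(m-1)}$. In particular, it is well-posed in all Gevrey classes if $k=\infty$.
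\end{thm}

Less is known when the coefficients depend on $x$. Spagnolo and Taglialatela \cite{ST1,ST2} proved $C^\infty$ well-posedness under \eqref{CO} for $n=1$ and a principal part independent of $t$; see also Garetto \cite{G}. Garetto and Sabitbek \cite{GS} allow both variables in the lower order terms, but not in the principal part. For a principal part depending on both variables the difficulty is already visible for $D_t^2-D_xa(t,x)D_x$. For this operator Nishitani \cite{N1} reached $s<5/2$, and Colombini and Nishitani \cite{CN} obtained larger indices when $a$ is a sum of powers.

We have three aims:
\begin{itemize}
\item[(A)] to prove well-posedness in all Gevrey classes for equations of any order with coefficients depending on $(t,x)$;
\item[(B)] to treat coefficients of finite regularity in $t$, in a way which includes Theorem \ref{thmGR};
\item[(C)] to show that the additional hypotheses required by the dependence on $x$ cannot be dropped.
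\end{itemize}

We now describe our assumptions. We say that a coefficient $c$ belongs to $C^kG^s$ if, for every integer $l\le k$, the derivatives $\partial_t^l\partial_x^\beta c$ are continuous and bounded by $C_l^{|\beta|+1}\beta!^s$ on $[0,T]\times\R^n$. Our Levi condition, which is weaker than \eqref{LeviGR}, is
\begin{equation}\label{Levi}
|b_j|\le C\,e_{j-1}(1+|\lambda_1|,\dots,1+|\lambda_m|),\qquad j=1,\dots,m.
\end{equation}
For $n\ge2$, conditions \eqref{CO} and \eqref{Levi} are known to be insufficient (Example 3 below). In that example the degeneracy involves a pair of conjugate variables $x_1,\xi_1$, and this is what we exclude. Let
\[
d_i(t,x,\xi)=\min_{j\ne i}|\lambda_i(t,x,\xi)-\lambda_j(t,x,\xi)|.
\]
We assume that the coordinates can be divided into two groups, $x=(x',x'')$ and $\xi=(\xi',\xi'')$, one of which may be empty, so that for some $c,C>0$ and all $i$
\begin{equation}\label{Inv}
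d_i(t,x',x''+y'',\xi'+\eta',\xi'')\le C\,d_i(t,x,\xi)\quad\text{if }\ |y''|+\frac{|\eta'|}{|\xi|}\le c.
\end{equation}
\emph{Condition \eqref{Inv} always holds if $n=1$} (take $x'=x$ and use homogeneity). \emph{It also always holds if $P$ is independent of $x$} (take $x''=x$).

Our main result is the following.

\begin{thm}\label{thmA}
Let $1<s<\infty$ and let the coefficients of $L$ belong to $C^\infty G^s$. If \eqref{CO}, \eqref{Levi} and \eqref{Inv} hold, then \eqref{CP} is well-posed in $G^s$, with finite speed of propagation.
\end{thm}

No regularity is required of the roots, and nothing is assumed about the set where they meet or about their order of contact. For finite regularity in time we have the next statement.

\begin{thm}\label{thmB}
Let $k\ge1$ and $1<s<1+k/m$. Let the coefficients of the $a_j$ belong to $C^kG^s$ and those of the $b_j$ to $C^0G^s$, and assume \eqref{CO}, \eqref{Levi} and \eqref{Inv}. Then \eqref{CP} is well-posed in $G^s$, with finite speed of propagation, in each of the following cases:
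\begin{itemize}
\item[(a)] $P$ is independent of $x$;
\item[(b)] there are $c,C>0$ such that, for all $i$,
\[
C^{-1}d_i(t,x,\xi)\le d_i(t,x+y,\xi+\eta)\le C\,d_i(t,x,\xi)
\]
whenever $|\xi||y|+|\eta|\le c\max_jd_j(t,x,\xi)$;
\item[(c)] $s<2$.
\end{itemize}
\end{thm}

Case (a) contains Theorem \ref{thmGR} for $s>1$, since $m\le2(m-1)$. As the roots are Lipschitz in $(x,\xi)$, case (b) applies whenever the $d_i$ are comparable to one another, and in particular for $m=2$. One might expect the alternative (a)--(c) to be an artefact of the proof, and the admissible index to tend to infinity with $k$, as it does in Theorem \ref{thmGR}. This is false.

\begin{thm}\label{thmC}
Let $n=1$ and $m=3$. For every integer $k\ge1$ and every $s>2$ there is an operator $L$ satisfying \eqref{CO} and \eqref{LeviGR}, with principal coefficients in $C^\infty G^s$ and lower order coefficients in $C^kG^s$, such that for $f=0$ and some data in $G^s(\R)$ the problem \eqref{CP} has no solution of class $C^3$.
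\end{thm}

The example extends to all $m\ge3$ (Remark \ref{remm}). So for $n=1$ and $3\le m\le k<\infty$ the Gevrey threshold of the class defined by \eqref{CO} and \eqref{Levi} is exactly $2$, whereas for $k=\infty$ there is no threshold. We do not decide the endpoint $s=2$, and we do not discuss the optimality of $1+k/m$.

Theorems \ref{thmA} and \ref{thmC} come from the same mechanism. For $m\ge3$ the roots can have very different sizes. A slow wave may lose derivatives when it crosses the set where two small roots meet. It may then turn into a fast wave, be carried back to this set, and lose derivatives again. Coefficients of finite regularity in $t$ can produce such conversions, and this gives Theorem \ref{thmC}. For smooth coefficients we show that conversions are negligible, except on time intervals too short for the waves to move appreciably. The proof is an induction on the size of the roots, in which the fast modes are removed in finitely many steps while the region of phase space shrinks.

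Several tools are borrowed. The energy built from the polynomials $P/(\tau-\lambda_i)$ goes back to Peyser, see \cite{ST2}. We apply it to the regularisation of Nuij \cite{Nu}. As Nishitani \cite{N2} observed, this produces a quasi-symmetriser, the object introduced in \cite{DS} and used in \cite{KS,GR}. Conjugation by Gevrey weights (see \cite{Ka}) and the asymptotic splitting of a simple root (see \cite{Ta}) are classical.

The paper is arranged as follows. Section \ref{SECex} gives examples. Section \ref{SECalg} contains the facts on polynomials that we need. In Section \ref{SECen} we localise the problem and prove the energy estimate, and in Section \ref{SECfast} we deal with the fast modes. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{SECwp}, and Theorem \ref{thmC} in Section \ref{SECcex}.

\section{Examples}\label{SECex}

In the first two examples the coefficients are functions of $(t,x)$ in $C^\infty G^s$.

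\subsection*{Example 1}
Let $n=1$ and consider, with real coefficients,
\[
\partial_t^3u+c_1\partial_t^2\partial_xu+c_2\partial_t\partial_x^2u+c_3\partial_x^3u=0.
\]
By \cite{KS}, condition \eqref{CO} says that the discriminant is at least $c(c_1c_2-9c_3)^2$ for some $c>0$. Under this inequality alone, Theorem \ref{thmA} gives well-posedness in $G^s$, whatever $s>1$ is. If $c_1=0$, the $d_i$ are comparable, and by Theorem \ref{thmB}(b) coefficients in $C^kG^s$ suffice for $s<1+k/3$.

\subsection*{Example 2}
In any dimension, take the principal part
\[
\partial_t^4-a\,\Delta\partial_t^2+b\,\Delta^2,\qquad a\ge0,\quad 0\le b\le(\tfrac14-c)a^2,\quad c>0.
\]
Two roots have size $\sqrt a\,|\xi|$ and two have size $\sqrt{b/a}\,|\xi|$. Conditions \eqref{CO} and \eqref{Inv} hold, with $x'=x$. Condition \eqref{Levi} holds if the coefficients of the lower order terms containing $1$, $2$, $3$ space derivatives are bounded by multiples of $\sqrt a$, $a$, $\sqrt{ab}$, respectively. Theorem \ref{thmA} then applies, with no condition on the zero sets of $a$ and $b$.

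\subsection*{Example 3}
The operator
\[
D_t^2-2x_1D_tD_{x_2}-D_{x_1}^2-x_1^3D_{x_2}^2
\]
of Bernardi and Bove \cite{BB} has no lower order terms and satisfies \eqref{CO} for $|x_1|\le1/2$. Its Cauchy problem is not locally solvable at the origin in $G^s$ for $s>5$; see \cite{BN} and \cite[Proposition 2.2]{N3}. Here $d_1=d_2$ is comparable to $|\xi_1|+|x_1\xi_2|$. Hence \eqref{Inv} cannot be removed from Theorem \ref{thmA}.

\section{The regularised roots}\label{SECalg}

We write $f\prec g$ for $f\le Cg$, and $f\asymp g$ for $f\prec g\prec f$. In this section the constants depend only on $m$, $k$ and the constants in the assumptions. Throughout, $P=\sum_{j=0}^ma_j\tau^{m-j}$ is monic with real roots $\lambda_i$, and $P_i=P/(\tau-\lambda_i)$.

Given positive weights $\nu=(\nu_1,\dots,\nu_m)$ and a polynomial $E=\sum_{j=1}^mE_j\tau^{m-j}$, set
\[
\|E\|_\nu=\max_j\frac{|E_j|}{e_{j-1}(\nu)},\qquad \Pi_i=\prod_{l\ne i}(\nu_i+\nu_l).
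\]
Note that $e_j(\nu)$ is comparable to the product of the $j$ largest weights, and that
\begin{equation}\label{sum}
\sum_{j=0}^me_j(\nu)\nu_i^{m-j}=2\nu_i\Pi_i.
\end{equation}
In particular, $|E(z)|\prec\|E\|_\nu\Pi_i$ for $|z|\prec\nu_i$.

\begin{lem}\label{lemdiv}
Fix $i$. Suppose that $|\lambda_l|\prec\nu_l$ for all $l$, and that $|\lambda_i-\lambda_l|\succ\nu_i+\nu_l$ for $l\ne i$. Then:
\begin{itemize}
\item[(i)] $\|P_i\|_\nu\prec1$ and $|P_i(\lambda_i)|\asymp\Pi_i$;
\item[(ii)] every $E$ of degree less than $m$ is uniquely of the form $cP_i+(\tau-\lambda_i)G$ with $c\in\C$ and $\deg G\le m-2$, and $|c|+\nu_i\|G\|_\nu\prec\|E\|_\nu$;
\item[(iii)] if $P$ depends on $t$ and $|\partial_ta_j|\le Ke_j(\nu)$ for all $j$, then $\|\partial_tP_i\|_\nu\prec K$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate. Let $z_l=\nu_l\esp^{\irm\pi l/(m+1)}$, $l=1,\dots,m$. Since $|z_l-z_j|\succ\nu_l+\nu_j$ for $j\ne l$, Lagrange interpolation gives
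\begin{equation}\label{nodes}
\|E\|_\nu\asymp\max_l|E(z_l)|/\Pi_l.
\end{equation}
We also have $|z_l-\lambda_i|\succ\nu_l+|\lambda_i|\succ\nu_l+\nu_i$ for every $l$.

In (ii), $c=E(\lambda_i)/P_i(\lambda_i)$, so $|c|\prec\|E\|_\nu$. Hence $|G(z_l)|\prec\|E\|_\nu\Pi_l/\nu_i$, and \eqref{nodes} applies.

For (iii) we use
\begin{equation}\label{dtP}
\partial_tP=-(\partial_t\lambda_i)P_i+(\tau-\lambda_i)\partial_tP_i.
\end{equation}
By \eqref{sum}, $|\partial_tP(z)|\prec K\nu_l\Pi_l$ for $|z|\prec\nu_l$. Setting $\tau=\lambda_i$ gives $|\partial_t\lambda_i|\prec K\nu_i$. Setting $\tau=z_l$ then gives $|\partial_tP_i(z_l)|\prec K\Pi_l$.
\end{proof}

From now on we assume \eqref{CO}. Then $|\lambda_i|\prec d_i$, and $|\lambda_i-\lambda_l|\asymp d_i+d_l$ for $l\ne i$. Since also $d_i\le|\lambda_i|+|\lambda_l|$ for all $l\ne i$, we have for $\eps\ge0$
\begin{equation}\label{ed}
e_j(d+\eps)\asymp e_j(|\lambda|+\eps),\qquad j\le m-1.
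\end{equation}
Here $d+\eps=(d_1+\eps,\dots,d_m+\eps)$, and similarly for $|\lambda|+\eps$.

By results of Nuij \cite{Nu} and Wakabayashi \cite{W}, for real $\eps$ the polynomial $(1+\eps\partial_\tau)^{m-1}P$ has real roots. They are at least $c|\eps|$ apart and, when ordered, lie within $C|\eps|$ of those of $P$. The constants $c,C>0$ depend only on $m$. Applying this twice, we see that the same is true of the roots $\lambda_i^\eps$ of
\[
P^\eps=(1-\eps^2\partial_\tau^2)^{m-1}P,\qquad\eps>0.
\]
Thus, for $\nu=d+\eps$,
\begin{equation}\label{nuij}
|\lambda_i^\eps-\lambda_i|\prec\eps,\qquad|\lambda_i^\eps|\prec\nu_i,\qquad|\lambda_i^\eps-\lambda_l^\eps|\asymp\nu_i+\nu_l\quad(l\ne i),
\end{equation}
and Lemma \ref{lemdiv} applies to $P^\eps$ for every $i$. Moreover,
\begin{equation}\label{nuij2}
\|P^\eps-P\|_\nu\prec\eps,\qquad\|P_i^\eps-P_i\|_\nu\prec\eps/\nu_i.
\end{equation}
To see this, replace the roots one at a time. For the second bound, note that a product of $m-2$ factors $\tau-z_l$, with distinct $l\ne i$ and $|z_l|\prec\nu_l$, has norm $\prec1/\nu_i$.

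We shall often use the elementary inequality
\begin{equation}\label{landau}
|I|^l\sup_I|f^{(l)}|\le C_k\Big(\sup_I|f|+|I|^k\sup_I|f^{(k)}|\Big),\qquad0\le l\le k,
\end{equation}
and its analogue in several variables. The next lemma describes how the weights vary in time.

\begin{lem}\label{lemtime}
There is $\delta_0>0$ with the following property. Let $\La\ge2$ and $1\le\eps\le\La$. Let $P$ have $C^k$ coefficients on a compact interval $I$ and satisfy \eqref{CO}, with $|\lambda_i|\prec\La$ and $|I|^k|\partial_t^ka_j|\le\delta_0\eps^j$. Put $\nu(t)=d(t)+\eps$.
\begin{itemize}
\item[(i)] For $2\le\theta\le\La$, the interval $I$ can be divided into at most $C\log\La/\log\theta$ intervals, on each of which $\max\nu_i\prec\theta\min\nu_i$ for all $i$.
\item[(ii)] There is a step function $K\ge1/|I|$, with $\int_IK\,dt\prec\log\La$, such that $|f'|\prec Ke_j(\nu)$ for every $f\in C^k(I)$ satisfying $|f|\prec e_j(\nu)$ and $|I|^k|f^{(k)}|\prec\eps^j$.
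\item[(iii)] If $\max_I\nu_i\prec\theta\min_I\nu_i$ for all $i$, and $\theta$ is large enough, then $\nu_i(t)\asymp\nu_i(t')$ for $|t-t'|\le\theta^{-m-1}|I|$.
\end{itemize}
\end{lem}

\begin{proof}
Write $e_j=e_j(\nu(t))$. For $l\le m-1$ define a polynomial in the coefficients by
\[
F_l(a)=\sum_{j=0}^l\eps^{2(l-j)}\sum_{i\in\Z}(-1)^ia_{j-i}a_{j+i},
\]
where $a_0=1$ and $a_j=0$ for $j\notin[0,m]$. The inner sum equals $e_j(\lambda_1^2,\dots,\lambda_m^2)$, so $F_l(a(t))\asymp e_l^2$ by \eqref{ed}. We have $|a_j|\prec e_j$, $e_{j-i}e_{j+i}\prec e_j^2$ and $\eps^{l-j}e_j\prec e_l$. Therefore, for small $\delta_0$ and real $\wt a$,
\begin{equation}\label{stab}
|\wt a_j-a_j(t)|\le\delta_0e_j\ \text{ for all }j\quad\Longrightarrow\quad F_l(\wt a)\asymp e_l^2.
\end{equation}

Suppose that each of $e_1,\dots,e_{m-1}$ varies by a factor at most $H$ on some interval. We claim that each $\nu_i$ then varies by a factor $\prec H^{2m}$. The two smallest weights are equal, so at each time $\nu_i$ is comparable to one of the quotients $e_l/e_{l-1}$, $l\le m-1$. The range of the continuous function $\log\nu_i$ is thus an interval covered by $m-1$ intervals of length $\log(CH^2)$. This proves the claim.

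(i) Let $\wt a(t)$ be the Taylor polynomial of $a(t)$ of degree $k-1$ at a point of $I$. Since $\eps^j\le e_j$, \eqref{stab} gives $F_l(\wt a(t))\asymp e_l^2$ on $I$. These polynomials in $t$ have degree at most $2k$ and take values between $C^{-1}$ and $C\La^{2m}$. Cut $I$ at their critical points, and then further so that each varies by a factor at most $\theta^{1/m}$. This produces at most $C\log\La/\log\theta$ intervals, and the claim applies with $H=C\theta^{1/(2m)}$.

(ii) Take $\theta=2$ in (i). On each of the resulting intervals $I'$ put $K=1/|I'|$ and use \eqref{landau}.

(iii) By \eqref{landau}, $|\partial_ta_j|\prec\theta^m|I|^{-1}\min_Ie_j$. Hence \eqref{stab} applies to $\wt a=a(t')$, and the claim applies with $H\prec1$.
\end{proof}

\section{Reduction to a microlocal problem and energy estimate}\label{SECen}

Until the end of the proof of Proposition \ref{propapriori} we assume the hypotheses of Theorem \ref{thmA} or of Theorem \ref{thmB}, and we take the coefficients periodic in $x$. In the case of Theorem \ref{thmA} we fix an integer $k$ with $s<1+k/m$. With $\kappa=1/s$, we then have in both cases
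\begin{equation}\label{kappa}
\kappa k>m(1-\kappa).
\end{equation}

\subsection{Approximating operators}
For $\sigma=(\sigma_1,\sigma_2)\in[0,1]^2$ we define $L_\sigma$ in two steps. First we replace $P$ by $P^{\sigma_1|\xi|}$, which is again a homogeneous polynomial in $(\tau,\xi)$. Then we multiply the symbol of each $A_j$ by $\psi^j$, where $\psi=\lara{\sigma_2\xi}^{-1}$. The new symbols $A_j$ are bounded in $S^j_{1,0}$ uniformly in $\sigma$.

By Bronshtein's theorem (\cite{B1}, \cite[Theorem 2.2]{PR}), the ordered roots of a real-rooted monic polynomial of degree $m$ with $C^m$ coefficients are locally Lipschitz, with a constant controlled by the $C^m$ norms of the coefficients. After scaling, we obtain uniformly in $t$ and $\sigma$
\begin{equation}\label{lip}
|\lambda_i(t,x+y,\xi+\eta)-\lambda_i(t,x,\xi)|\prec|\xi||y|+|\eta|,\qquad|\eta|\le|\xi|/2.
\end{equation}
By \eqref{nuij}, in passing from $L$ to $L_\sigma$ the function $d_i$ is replaced by one comparable to $\psi\,(d_i+\sigma_1|\xi|)$. In view of \eqref{ed}, conditions \eqref{CO}, \eqref{Levi} and \eqref{Inv} therefore hold for $L_\sigma$ uniformly in $\sigma$. Conditions (a) and (b) of Theorem \ref{thmB} are inherited as well; for (b), use \eqref{lip} where $\sigma_1|\xi|\ge\max_jd_j$. In the sequel $P$, $A_j$, $\lambda_i$, $d_i$ refer to $L_\sigma$.

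\subsection{Conventions}
We argue along a sequence of frequencies $\La\to\infty$. All objects may depend on $\La$, including $\sigma$ and a radius $\rho$ which stays in a compact subset of $(0,\infty)$. Inequalities are meant for large $\La$.

Two kinds of constants must be distinguished. \emph{The constants in $\prec$ and $\asymp$, and all exponents denoted by $N$, depend only on $L$, $s$ and $k$.} The constants in $O(\cdot)$ need only be independent of $\La$ and of $(t,x,\xi)$.

An $O$-estimate holds as soon as every subsequence has a further subsequence along which it holds. We may therefore assume that any finite alternative is decided in the same way for all $\La$.

Set
\[
\gamma=\rho\La^\kappa,\qquad h=\frac{\log\La}{\gamma},\qquad\theta=\La^\delta,\qquad\Theta=\theta^{2m+7}.
\]
We fix $\delta=\delta(m,s)>0$ so small that $\Theta^{m+3}\le\La^\kappa$, and also $\Theta^2\le\La^{2\kappa-1}$ if $s<2$. Then
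\begin{equation}\label{sizes}
\gamma\ge\Theta^{m+2},\qquad\Theta^2h\le1.
\end{equation}
All time intervals $I=[t_0,t_1]$ will have length at most $h$. By \eqref{kappa}, $h^k\La^j=o(\gamma^j)$ for $j\le m$. So Lemma \ref{lemtime} applies on $I$, at any point $w=(x,\xi)$ with $|\xi|\asymp\La$, and for any $\eps\in[\gamma,\La]$.

\subsection{The Gevrey weight}
Let $\phi=\rho\lara\xi^\kappa$ and $\phi_\beta=\esp^{-\phi}\partial_\xi^\beta\esp^\phi$. We have $|\phi(\xi+\eta)-\phi(\xi)|\le\rho|\eta|^\kappa$. Taylor's formula and Peetre's inequality then give
\[
\Big|\esp^{\phi(\xi+\eta)-\phi(\xi)}-\sum_{|\beta|<J}\frac{\phi_\beta(\xi)\eta^\beta}{\beta!}\Big|\le C_J\lara\xi^{-J(1-\kappa)}\lara\eta^{2J}\esp^{\rho|\eta|^\kappa}.
\]
Suppose that the Fourier coefficients of the coefficients of $L$ are $O(\esp^{-2\rho|\eta|^\kappa})$. By Young's inequality,
\begin{equation}\label{conj}
\esp^{\phi(D)}L_\sigma\esp^{-\phi(D)}=\Op(P+R)+\sum_{j=1}^mT_jD_t^{m-j},
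\end{equation}
where the $T_j$ are uniformly bounded from $L^2$ to $H^{J(1-\kappa)-m}$ on the torus, and
\[
R=\sum_{j=1}^m\Big(b_j+\sum_{0<|\beta|<J}\frac{\phi_\beta D_x^\beta A_j}{\beta!}\Big)\tau^{m-j}.
\]
Here $\Op$ is the standard quantisation, with $\tau$ replaced by $D_t$.

We claim that for $\La/2\le|\xi|\le2\La$
\begin{equation}\label{Rbound}
\|R\|_{d+\gamma}\prec\gamma,
\end{equation}
with a constant independent of $J$ and $\rho$. For the terms $b_j$ this is \eqref{Levi}. By \eqref{Levi} and \eqref{lip}, the function $y\mapsto A_j(t,x+y,\xi)-a_j(t,x,\xi)$ is bounded by $C\gamma e_{j-1}(d+\gamma)$ on the ball $|y|\le\gamma/\La$. Its derivatives of order $m+1$ are $\prec\La^j$, and $\La^j(\gamma/\La)^{m+1}=o(\gamma^j)$. So \eqref{landau} gives
\[
(\gamma/\La)^{|\beta|}|D_x^\beta A_j|\prec\gamma\,e_{j-1}(d+\gamma),\qquad0<|\beta|\le m.
\]
As $|\phi_\beta|\le C_\beta(\gamma/\La)^{|\beta|}$, this controls the terms with $|\beta|\le m$. The remaining terms are $o(\gamma^j)$, and \eqref{Rbound} follows.

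\subsection{Boxes}
With the splitting of \eqref{Inv}, introduce the coordinates
\[
p=(\La x',\xi''),\qquad q=(\xi'/\La,x'').
\]
A \emph{box} of scale $r\in[\gamma,\La]$ and centre $w_0=(p_0,q_0)$ is a set
\[
Q=\{|p-p_0|<cr,\ |q-q_0|<c\}\subset\{\La/2\le|\xi|\le2\La\}.
\]
Here $c\in(0,c_0]$ is independent of $\La$, and $c_0$ is small compared with the constant $c$ in \eqref{Inv}. Using \eqref{lip} in $p$ and \eqref{Inv} in $q$, we get
\begin{equation}\label{slow}
d_i(t,w)+r\asymp d_i(t,w_0)+r,\qquad w\in Q.
\end{equation}

We call $(p-p_0)/r$ and $q-q_0$ the normalised variables of $Q$. A symbol on $Q$ is \emph{mild} if there is one exponent $C$ such that all its derivatives in the normalised variables are $O(\La^C)$. Mild symbols form an algebra. It contains the coefficients of $P$, $\partial_tP$ and $R$, and those of $P^\eps$ for $\eps\le\La$.

Mild symbols are controlled by their size. If $f$ is mild and $f=O(K)$, with $K$ bounded below by a power of $\La$, then by interpolation all its normalised derivatives are $O(K\La^{0+})$. This notation means $O(K\La^b)$ for every $b>0$. In particular $1/f$ is mild if $|f|\asymp K$.

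Suppose that the assumptions of Lemma \ref{lemdiv} hold on $Q$ with constant weights $1\le\nu_l\prec\La$. Then $\lambda_i$ is mild. Indeed, $\lambda_i/\nu_i$ is a bounded root of $P(\nu_i\tau)/(\nu_i\Pi_i)$. The coefficients of this polynomial are bounded by \eqref{sum}, so their derivatives are $O(\La^{0+})$. Its $\tau$-derivative at the root has modulus $\succ1$, and implicit differentiation gives the assertion. It follows that $P_i$, $1/P_i(\lambda_i)$ and, by \eqref{dtP}, $\partial_tP_i$ are mild. So are $c$ and $G$ in Lemma \ref{lemdiv}(ii) if $E$ is. The same applies to $P^\eps$.

In the normalised variables, $\Op$ is unitarily equivalent to the semiclassical quantisation with parameter $1/r$. We can therefore use the standard calculus \cite[Chapter 4]{Z}. Write
\[
f\#g=\sum_{|\beta|<J}\frac{\partial_\xi^\beta f\,D_x^\beta g}{\beta!}.
\]
Let $f$ and $g$ be mild, with $|f|\le K$ and $|g|\le K'$ for $K,K'$ as above. Then $f\#g-fg$ is mild and $O(\theta KK'/r)$. If the symbols are supported in a smaller concentric box, then in the operator norm on $L^2(\R^n)$
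\begin{gather*}
\|\Op f\|\prec K,\qquad(\Op f)^*-\Op\bar f=O(\theta K/r),\\
\Op f\Op g-\Op(f\#g)=O(\theta KK'r^{-J}).
\end{gather*}
The first bound holds because $\|\Op f\|\le C_n\sup|f|+O(K\La^{0+}r^{-1/2})$.

A \emph{cut-off} of $Q$ is a fixed smooth function of the normalised variables with compact support in $Q$. Let $Z$ be bounded in $L^2(\R^n)$ by a power of $\La$. We say that
\[
Z=O(\La^{-\mu})\ \text{ in }Q
\]
if $\|\Op(\chi)Z\|=O(\La^{-\mu})$ for every cut-off $\chi$. We write ``in $I\times Q$'' if this is uniform in $t\in I$. In such statements, a symbol defined only on $Q$ is multiplied by a cut-off equal to $1$ near the support of $\chi$. The choice of this cut-off only contributes $O(\La^{-\infty})$.

A \emph{sub-box} of $Q$ is a box of scale $r'\le r$ contained in a smaller concentric copy of $Q$. An estimate in $Q$ passes to all its sub-boxes. Conversely,
\begin{equation}\label{patch}
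\begin{gathered}
Z=O(\La^{-\mu})\text{ in }I\times Q'\text{ for all sub-boxes }Q'\text{ of a given scale}\\
\Longrightarrow\quad Z=O(\La^{n-\mu})\text{ in }I\times Q.
\end{gathered}
\end{equation}
To prove this, split $\chi$ by a uniform partition of unity into $O(\La^n)$ pieces, each supported well inside a sub-box. Then apply the hypothesis to the sequence of sub-boxes giving the largest contribution.

We can now state the central estimate. Fix $\mu_0>0$, and take the truncation order $J$ large in terms of $\mu_0$. In the rest of this section and in Section \ref{SECfast}, $\mu$ is any real number with $\mu\le\mu_0$. The function $v\in C^m(I;L^2(\R^n))$ and the vector $V=(v,D_tv,\dots,D_t^{m-1}v)$ are assumed to satisfy
\begin{equation}\label{standing}
\sup_I\|V\|=O(1),\qquad\Op(P+R)v=O(\La^{-\mu_0})\ \text{ in }I\times Q.
\end{equation}

\begin{proposition}\label{propmain}
There is $N$ with the following property. If $Q$ has scale $\La$, $|I|\le h$ and $V(t_0)=O(\La^{-\mu})$ in $Q$, then $V=O(\La^{N-\mu})$ in $I\times Q$.
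\end{proposition}

What matters is that $N$ is independent of $\mu_0$, $\rho$ and $\sigma$.

\subsection{The energy estimate}
Let $Q$ have scale $r$. A real symbol is called \emph{slow} on $I\times Q$ if, at each time, its oscillation on $Q$ is $O\big(r/(\Theta|I|)\big)$.

\begin{lem}\label{lemloc}
Let $K\ge1/|I|$ with $\int_IK\,dt\prec\log\La$. Let $\mathcal D$ and $B$ be mild matrix symbols, with $\mathcal D$ real, diagonal and slow, and $|B|\prec K(t)$. Suppose that
\[
D_tZ=\Op(\mathcal D+B)Z+O(K(t)\La^{-\mu})\quad\text{in }I\times Q
\]
and that $Z(t_0)=O(\La^{-\mu})$ in $Q$. Then $Z=O(\La^{N-\mu})$ in $I\times Q$.
\end{lem}

\begin{proof}
Given a cut-off $\chi_0$, choose cut-offs $\chi_1,\dots,\chi_{l_0+2}$, each equal to $1$ near the support of the preceding one. Put $X_l=\Op\chi_l$ and
\[
\mathcal A=\mathcal D(t,w_0)+\Op\big(\chi_{l_0+2}(\mathcal D-\mathcal D(t,w_0)+B)\big).
\]
By the calculus, $\|\mathcal A-\mathcal A^*\|\prec K$ and
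\[
\|[X_l,\mathcal A]\|=O\big(\theta(\Theta^{-1}+r^{-1})K\big)\le K/\theta.
\]
Also $[X_l,\mathcal A](1-X_{l+1})=O(\La^{-\infty})$. Hence, for $l\le l_0$ and almost every $t$,
\[
\partial_t\|X_lZ\|\le CK\|X_lZ\|+\theta^{-1}K\|X_{l+1}Z\|+O(K\La^{-\mu}).
\]
Choose $l_0$ so large that $\theta^{-l_0}\|Z\|=O(\La^{-\mu})$. Then $\mathcal E=\sum_{l\le l_0}\theta^{-l}\|X_lZ\|$ satisfies
\[
\partial_t\mathcal E\le(C+1)K\mathcal E+O(K\La^{-\mu}).
\]
The constant $C$ does not depend on the cut-offs or on $l_0$, and Gronwall's lemma completes the proof.
\end{proof}

\begin{proposition}\label{propen}
Let $Q$ have scale $r$, and let $\gamma\le\eps\le r$ with $\eps|I|\le\log\La$. Put $\nu(t)=d(t,w_0)+\eps$ and suppose that $d_i+\eps\asymp\nu_i(t)$ on $I\times Q$ for all $i$. Suppose also that each index $i$ satisfies one of the following conditions:
\begin{itemize}
\item[(S)] $\lambda_i$ is slow on $I\times Q$;
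\item[(F)] there is a polynomial $\wt P_i$ in $\tau$ of degree less than $m$, with mild coefficients, such that $\|\wt P_i-P_i^\eps\|_\nu=o(1)$ uniformly and $\Op(\wt P_i)v=O(\La^{-\mu})$ in $I\times Q$.
\end{itemize}
If $V(t_0)=O(\La^{-\mu})$ in $Q$, then $V=O(\La^{N-\mu})$ in $I\times Q$.
\end{proposition}

\begin{proof}
Assign one of the two types to each index. Let $H_i=P_i^\eps$ for type (S) and $H_i=\wt P_i$ for type (F), and put $Z_i=\Op(H_i)v$.

By Lagrange interpolation at the $\lambda_i^\eps$, any $E$ of degree less than $m$ equals $\sum c_iP_i^\eps$ with $|c_i|\prec\|E\|_\nu$. The same is then true for the nearby basis $H_i$. If $E$ is mild, so are the $c_i$, by Cramer's rule. If moreover $\|E\|_\nu\le K_1$ on $Q$, where $K_1\ge1$, then $E-\sum c_i\#H_i$ has norm $O(\theta K_1/r)$. Repeating this finitely many times, we find mild $B_i$ such that
\begin{equation}\label{expand}
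\Op(E)v=\sum_i\Op(B_i)Z_i+O(K_1\La^{-\mu})\ \text{ in }Q,\qquad|B_i|\prec K_1.
\end{equation}
Taking $E=\tau^j$, we see that it is enough to estimate the $Z_i$. Those of type (F) are estimated by assumption.

Let $i$ be of type (S). Then $\lambda_i^\eps$ is slow too, since $|\lambda_i^\eps-\lambda_i|\prec\eps\le r$. By \eqref{standing},
\[
(D_t-\Op\lambda_i^\eps)Z_i=\Op(E_i)v+O(\La^{-\mu})\quad\text{in }I\times Q,
\]
where
\[
E_i=(P^\eps-P-R)+D_tP_i^\eps-(\lambda_i^\eps\#P_i^\eps-\lambda_i^\eps P_i^\eps).
\]
We estimate the three terms in the norm $\|\cdot\|_{\nu(t)}$.

The first is $\prec\eps$, by \eqref{nuij2} and \eqref{Rbound}. For the second, let $K$ be given by Lemma \ref{lemtime}(ii) at $w_0$. That statement applies to the coefficients of $P^\eps(\cdot,w)$ for every $w\in Q$. So the second term is $\prec K(t)$ by Lemma \ref{lemdiv}(iii). The third term does not change if we subtract $\lambda_i^\eps(t,w_0)$ from $\lambda_i^\eps$, and it is therefore $O(\theta/(\Theta|I|))$.

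Thus $\|E_i\|_\nu\prec K+\eps$, and $\int_I(K+\eps)\,dt\prec\log\La$. By \eqref{expand}, the $Z_i$ of type (S) solve a system as in Lemma \ref{lemloc}, in which those of type (F) belong to the source. Their initial values are $O(\La^{m-\mu})$ in $Q$, and the lemma gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{propmain} in the setting of Theorem \ref{thmB}}
In cases (a) and (c) we apply Proposition \ref{propen} with $\eps=\gamma$ on all sub-boxes of scale $\gamma$, and conclude by \eqref{patch}. The weights are comparable by \eqref{slow}, so we only have to check that all roots are slow. In case (a) we take $x''=x$. Then $p=\xi$, and the oscillation of $\lambda_i$ is $\prec\gamma$ by \eqref{lip}. In case (c) we have $|\lambda_i|\prec\La\le\gamma/(\Theta h)$.

In case (b) we prove, by descending induction on $l$, that the conclusion of Proposition \ref{propmain} holds whenever
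\[
Q\text{ has scale }r=\La\theta^{-l}\ge\gamma\quad\text{and}\quad\max_id_i\le\theta^3r\ \text{ on }I\times Q.
\]
There are at most $1+1/\delta$ values of $l$, and $l=0$ is the desired statement.

If $r<\theta\gamma$, then by \eqref{sizes} all roots are slow on sub-boxes of scale $\gamma$, and we argue as above. Otherwise, by Lemma \ref{lemtime}(i) and \eqref{slow}, we can divide $I$ into at most $C/\delta$ intervals $I'$ such that each $d_i+r$ varies by a factor $\prec\theta$ on $I'\times Q$. We treat these intervals in succession.

If $\max_id_i\le\theta^2r$ on $I'\times Q$, we apply the induction hypothesis on the sub-boxes of scale $r/\theta$ and use \eqref{patch}. If not, then $\max_id_i\succ\theta r$ throughout $I'\times Q$. Conditions (b) and \eqref{Inv} then give $d_i(t,w)\asymp d_i(t,w_0)$ on $Q$. All roots are slow, because $|\lambda_i|\prec\theta^3r$. Hence Proposition \ref{propen} applies on $I'\times Q$ with $\eps=\gamma$. \qed

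\section{Estimates for the fast modes}\label{SECfast}

In this section all coefficients are smooth in $t$, and we prove Proposition \ref{propmain} in the setting of Theorem \ref{thmA}.

\subsection{Splitting off a simple root}
On the open set where $\lambda_i$ is simple we define symbols $\wt\lambda_i$ and $\wt P_i$ by iteration, starting from $(\wt\lambda,\wt P)=(\lambda_i,P_i)$. The defect of a pair is
\[
E=P+R-(\tau\wt P+D_t\wt P-\wt\lambda\#\wt P),
\]
a polynomial of degree less than $m$. We write $E=cP_i+(\tau-\lambda_i)G$ and replace the pair by $(\wt\lambda-c,\wt P+G)$. The new defect is
\begin{equation}\label{defect}
\big(cP_i-c\#(\wt P+G)\big)+\big(\wt\lambda\#G-\lambda_iG\big)-D_tG.
\end{equation}
Let $(\wt\lambda_i,\wt P_i)$ be the result of $J$ steps. \emph{This definition does not refer to any box.} We can thus estimate the same function $\Op(\wt P_i)v$ at different scales.

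For a box $Q$ of scale $r$, put $\bar\nu_i=\sup_{I\times Q}(d_i+r)$. We call $I\times Q$ a \emph{cell} if
\[
\bar\nu_i\le C_1\theta\inf_{I\times Q}(d_i+r),\qquad i=1,\dots,m.
\]
By Lemma \ref{lemtime}(i) and \eqref{slow}, we can fix $C_1$ so that any $I\times Q$ is divided into at most $C/\delta$ cells by cutting $I$. An index $i$ is \emph{isolated} in a cell if
\[
\bar\nu_i\ge\theta^2r\qquad\text{and}\qquad\bar\nu_i|I|\ge\Theta.
\]

\begin{lem}\label{lemsplit}
Let $i$ be isolated in the cell $I\times Q$. Put $\nu(t)=d(t,w_0)+r$ and
\[
\omega=\frac{\theta^{m+3}}{\bar\nu_i|I|}+\frac\theta r.
\]
\begin{itemize}
\item[(i)] The symbols $\wt\lambda_i$ and $\wt P_i$ are mild, $\|\wt P_i-P_i\|_\nu=O(\omega)$, and
\[
(D_t-\Op\wt\lambda_i)\Op(\wt P_i)v=O(\La^{-\mu_0})\quad\text{in }I\times Q.
\]
\item[(ii)] If moreover $\bar\nu_i\le\theta^3r$ and $V(t_0)=O(\La^{-\mu})$ in $Q$, then $\Op(\wt P_i)v=O(\La^{N-\mu})$ in $I\times Q$.
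\end{itemize}
\end{lem}

\begin{proof}
(i) On the cell we have $d_i\ge\theta r/C_1-r\ge r$. So Lemma \ref{lemdiv} applies to $P$, with the index $i$ and the weights $\nu(t)$. By Lemma \ref{lemtime}(iii), these weights may be regarded as constant on any subinterval of length $T_*=\theta^{-m-1}|I|$. Note that $\La^{-1}\le T_*\le1$.

We work on such a subinterval and include $t/T_*$ among the normalised variables. The coefficients of $P$ and $R$ are mild in this wider sense. This is the only place where smoothness in $t$ is used. As before, it follows that $\lambda_i$ and all the symbols in the iteration are mild in the wider sense.

Consequently, applying $D_t$ multiplies a bound by $O(\theta/T_*)$. This factor is $O(\omega\nu_i)$, because $\nu_i\succ\bar\nu_i/\theta$. The difference between $\#$ and the ordinary product gains a factor $\theta/r\le\omega$. Finally, $\gamma\le|I|^{-1}\log\La=O(\omega\nu_i)$. Hence the first defect
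\[
E^{(0)}=R-D_tP_i+(\lambda_i\#P_i-\lambda_iP_i)
\]
has norm $O(\omega\nu_i)$.

Suppose that after $l$ steps
\[
\|E\|_\nu=O(\omega^{l+1}\nu_i),\qquad\wt\lambda-\lambda_i=O(\omega\nu_i),\qquad\|\wt P-P_i\|_\nu=O(\omega).
\]
Lemma \ref{lemdiv}(ii) gives $c=O(\omega^{l+1}\nu_i)$ and $\|G\|_\nu=O(\omega^{l+1})$. Each of the three terms in \eqref{defect} then has norm $O(\omega^{l+2}\nu_i)$, and the induction continues. Since $\omega\le1/\theta$, for large $J$ both the last defect and the remainder in the composition formula are $O(\La^{-\mu_0})$. Together with \eqref{standing} this proves (i).

(ii) Let $K$ be given by Lemma \ref{lemtime}(ii) with $\eps=r$. By \eqref{Rbound} and Lemma \ref{lemdiv}(iii),
\[
\|E^{(0)}\|_\nu\le C(\gamma+K)+O(\theta^4).
\]
By Lemma \ref{lemdiv}(ii), the first correction to $\lambda_i$ obeys a bound of the same form. The later corrections are $O(\omega^2\bar\nu_i)$, and
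\[
\omega^2\bar\nu_i\le\frac{2\theta^{2m+6}}{\Theta|I|}+\frac{2\theta^5}{r}=o(1/|I|).
\]
As also $\theta^4=o(1/|I|)$, we obtain $|\wt\lambda_i-\lambda_i|\prec\gamma+K$, with a constant independent of $J$. The root $\lambda_i$ is slow, because $|\lambda_i|\prec\theta^3r$. So Lemma \ref{lemloc} applies to the scalar equation in (i), with initial value $O(\La^{m-\mu})$.
\end{proof}

\subsection{Induction on the scale}

\begin{proposition}\label{propind}
Let $I\times Q$ be a cell of scale $r=\La\theta^{-l}\ge\gamma$, where $l\ge0$ is an integer. Suppose that $V(t_0)=O(\La^{-\mu})$ in $Q$. Suppose also that $\Op(\wt P_i)v=O(\La^{-\mu})$ in $I\times Q$ for every isolated $i$ with $\bar\nu_i\ge\theta^3r$. Then $V=O(\La^{N_l-\mu})$ in $I\times Q$.
\end{proposition}

\begin{proof}
We use descending induction on $l$, which takes at most $1+1/\delta$ values.

\smallskip
{\bf The case $r|I|\le\Theta$.} This case always occurs if $r<\theta\gamma$, and it does not use the induction hypothesis. Put $\eps=\max\{\gamma,r/\Theta\}$, so that $\eps\le r\le\Theta\eps$ and $\eps|I|\le\log\La$. By \eqref{patch} and \eqref{slow}, it suffices to verify (S) or (F) of Proposition \ref{propen} on every sub-box of scale $\eps$.

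If $\bar\nu_i|I|\le\Theta^{m+1}$, then \eqref{sizes} gives $|\lambda_i|\prec\bar\nu_i\le\eps/(\Theta|I|)$. So (S) holds.

If $\bar\nu_i|I|>\Theta^{m+1}$, then $\bar\nu_i>\Theta^mr$. Thus $i$ is isolated, and $\Op(\wt P_i)v=O(\La^{-\mu})$ by hypothesis. In Lemma \ref{lemsplit}(i) we now have $\omega\le\Theta^{-m}$. Passing from the weights $d+r$ to the weights $d+\eps$ increases norms by a factor at most $\Theta^{m-1}$. Using also \eqref{nuij2}, we get
\[
\|\wt P_i-P_i^\eps\|_{d+\eps}=O(\Theta^{-1})+O(\eps/d_i)=o(1).
\]
So (F) holds.

\smallskip
{\bf The case $r|I|>\Theta$.} Now $r'=r/\theta\ge\gamma$. By the hypothesis and Lemma \ref{lemsplit}(ii),
\begin{equation}\label{all}
\Op(\wt P_i)v=O(\La^{N-\mu})\ \text{ in }I\times Q\quad\text{for \emph{every} isolated }i.
\end{equation}
Let $Q'$ be a sub-box of scale $r'$, and divide $I\times Q'$ into at most $C/\delta$ cells $I'\times Q'$. Denote the corresponding suprema by $\bar\nu_i'$.

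Suppose that $i$ is isolated in $I'\times Q'$ and that $\bar\nu_i'\ge\theta^3r'$. Then
\[
\bar\nu_i\ge\bar\nu_i'\ge\theta^2r,\qquad\bar\nu_i|I|\ge\bar\nu_i'|I'|\ge\Theta.
\]
So $i$ is isolated in $I\times Q$, and \eqref{all} is available for it. We may therefore apply the induction hypothesis to the cells $I'\times Q'$ one after another. This gives $V=O(\La^{N+CN_{l+1}/\delta-\mu})$ in $I\times Q'$, and \eqref{patch} ends the proof.
\end{proof}

For $r=\La$ we have $d_i+r\asymp\La$. So $I\times Q$ is a cell with no isolated indices, and the case $l=0$ of Proposition \ref{propind} is Proposition \ref{propmain}.

\section{Well-posedness results}\label{SECwp}

Let $H_\rho$ be the space of periodic functions with finite norm $\|u\|_\rho=\|\esp^{\rho\lara D^\kappa}u\|_{L^2}$. The periodic functions of class $G^s$ are those belonging to $H_\rho$ for some $\rho>0$. With $N$ as in Proposition \ref{propmain}, fix $\mu=\mu_0=N+n+1$. We write $U=(u,D_tu,\dots,D_t^{m-1}u)$.

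\begin{proposition}\label{propapriori}
Let $\rho_0>0$ be so small that the Fourier coefficients of the coefficients of $L$ are $O(\esp^{-3\rho_0|\eta|^\kappa})$, and put $\rho(t)=\rho_0\esp^{-2\mu t}$. Then there is $C$, independent of $\sigma$, such that for all $u\in C^m([0,T];H_{2\rho_0})$
\[
\sup_{t\le T}\|U(t)\|_{\rho(t)}\le C\Big(\|U(0)\|_{2\rho_0}+\sup_{t\le T}\|L_\sigma u(t)\|_{2\rho_0}\Big).
\]
\end{proposition}

\begin{proof}
Denote the bracket by $Y$, which we may assume finite, and put $X(t)=\sup_{t'\le t}\|U(t')\|_{\rho(t')}$. We claim that there is $\La_0$, independent of $u$, $\sigma$ and $t$, such that
\begin{equation}\label{high}
\esp^{\rho(t)\lara\xi^\kappa}|\widehat U(t,\xi)|\le|\xi|^{-n}(X(t)+Y),\qquad|\xi|\ge\La_0.
\end{equation}
Suppose not. Then \eqref{high} fails along a sequence of $u$, $\sigma$, $t_1$, $\xi_0$ with $\La=|\xi_0|\to\infty$. We may normalise so that $X(t_1)+Y=1$. Clearly $t_1>0$ for large $\La$. Put
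\[
\rho=\rho(t_1),\qquad t_0=\max\{0,t_1-h\},\qquad v=\esp^{\rho\lara D^\kappa}u.
\]
On $I=[t_0,t_1]$ the vector $V$ is bounded in $L^2$. By \eqref{conj}, $\Op(P+R)v$ is bounded in the Sobolev space $H^\mu$.

The part of $V(t_0)$ with frequencies $|\xi|\ge\La/2$ has norm $O(\La^{-\mu})$. For $t_0=0$ this follows from $\|U(0)\|_{2\rho_0}\le1$. For $t_0>0$ it follows from
\[
(\rho(t_0)-\rho)\lara\xi^\kappa\ge2\mu h\rho\,(\La/2)^\kappa\ge\mu\log\La.
\]

Multiply $v$ by a fixed function in $C_0^\infty(\R^n)$ equal to $1$ on a large neighbourhood of a period cube. By pseudolocality, the product satisfies \eqref{standing} and the hypothesis of Proposition \ref{propmain} in each box of scale $\La$ centred at $(x_0,\xi_0)$, with $x_0$ in the cube. Use cut-offs of the form $\chi_1(x)\chi_2((\xi-\xi_0)/\La)$ with $\chi_2(0)=1$, in finitely many such boxes. We obtain
\[
\widehat V(t_1,\xi_0)=O(\La^{N-\mu})=O(\La^{-n-1}).
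\]
This contradicts the choice of the sequence and proves \eqref{high}.

If $\La_0$ is large enough, the frequencies $|\xi|\ge\La_0$ contribute at most $\frac12(X(t)+Y)$ to $\|U(t)\|_{\rho(t)}$. For the finitely many other frequencies, the equation gives $|\partial_t\widehat U(t,\xi)|\le C(X(t)+Y)$. Therefore
\[
X(t)\le CY+C\int_0^tX(t')\,dt',
\]
and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
We first treat periodic coefficients and data. Choose $\rho_0$ as in Proposition \ref{propapriori}, and so small that $g_l\in H_{2\rho_0}$ and $f\in C([0,T];H_{2\rho_0})$.

For $\sigma_2>0$ the operators $A_j$ of $L_\sigma$ are bounded on $H_{2\rho_0}$ and continuous in $t$. The Cauchy problem for $L_\sigma$ is then an ordinary differential equation in this space, with a solution $u_\sigma$. By Proposition \ref{propapriori} and the equation, the $u_\sigma$ are bounded in $C^m([0,T];H_{\rho(T)/2})$.

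Let $\sigma_2\to0$. The Arzel\`a--Ascoli theorem and the equation give, for each $\sigma_1\in[0,1]$, a solution for $L_{(\sigma_1,0)}$. These solutions are bounded in $C^m([0,T];H_{\rho(T)/4})$ uniformly in $\sigma_1$. They are unique among periodic Gevrey solutions, by Proposition \ref{propapriori} with a smaller $\rho_0$. For $\sigma_1=0$ this is existence and uniqueness for $L$.

For $\sigma_1>0$, $L_{(\sigma_1,0)}$ is a strictly hyperbolic differential operator with $C^1$ principal coefficients. Its roots are bounded by $c_*|\xi|$, where $c_*$ depends only on $m$ and on the maximal speed of $L$. So its solutions propagate with speed at most $c_*$. Letting $\sigma_1\to0$, and using compactness and uniqueness, we obtain the same property for $L$.

We now remove the periodicity. Given $R_0>0$, choose a periodic $\varphi\in G^s(\R)$ with $|\varphi'|\le1$ and $\varphi(z)=z$ for $|z|\le R_0+c_*T+1$. In the coefficients, replace $x$ by $(\varphi(x_1),\dots,\varphi(x_n))$. This preserves all the hypotheses and the constant $c_*$. Multiply the data and $f$ by a Gevrey function $\chi$ equal to $1$ for $|x|\le R_0+c_*T$ and supported in $|x|<R_0+c_*T+1$, and extend them periodically. The periodic solution $u_{R_0}$ solves \eqref{CP} for $|x|\le R_0$.

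Let $u$ be any Gevrey solution of \eqref{CP} for $|x|\le R_0+c_*T+1$. Then $\chi u-u_{R_0}$ solves a periodic problem whose data and right-hand side vanish for $|x|\le R_0+c_*T$. Hence $u=u_{R_0}$ for $|x|\le R_0$. This shows that the $u_{R_0}$ fit together to a global solution, and that this solution is unique.
\end{proof}

\section{A counterexample}\label{SECcex}

We prove Theorem \ref{thmC}. The notation of this section is independent of Sections \ref{SECalg}--\ref{SECwp}. Fix $k$ and $s>2$, and define $k'$, $H$ and $\eps$ by
\[
k'=k+6,\qquad H\Big(\frac12-\frac1s\Big)=2k'+9,\qquad7\eps=3^{-H}.
\]

\subsection{The operators}
Let $y=t-x$ and
\[
X=\partial_t+y\partial_x,\qquad X_\eps=\partial_t+(1+\eps)y\partial_x,\qquad Y=\partial_t+2\partial_x,
\]
\[
S=X_\eps X-\partial_x=\partial_t^2+(2+\eps)y\partial_t\partial_x+(1+\eps)(y^2\partial_x^2-y\partial_x).
\]
Let $\mathcal B$ be the Banach space of pairs $(\alpha,\beta)$ of complex functions in $C^{k'}([0,T])$ whose derivatives of order at most $k'$ vanish at $0$. Set
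\[
L_{\alpha,\beta}=SY-[S,\alpha]Y+[SY,c_\alpha]+\beta\partial_t,\qquad c_\alpha=\tfrac12y^2\alpha''-\tfrac16y^3\alpha'''.
\]
The coefficients of this operator are polynomials in $y$ and of class $C^k$ in $t$.

The terms not containing $\partial_t$ have coefficients divisible by $y$. Indeed, modulo $y$, such terms are absent from $SY$ and reduce to $2\alpha''\partial_x$ in $[S,\alpha]Y$. In $[SY,c_\alpha]$ they reduce to $2(\partial_t^2c_\alpha)\partial_x+Y\partial_t^2c_\alpha$. This is again $2\alpha''\partial_x$ modulo $y$, because $\partial_t^2c_\alpha=\alpha''+y\alpha'''+O(y^2)$ and $Yy=-1$.

In the coefficients of $L_{\alpha,\beta}$ we now replace $y$ by $\varphi(y)$. Here $\varphi\in G^s(\R)$ is real and compactly supported, $|\varphi|\le1/2$, and $\varphi(y)=y$ near $0$. Call the result $L^\varphi_{\alpha,\beta}$. Up to a constant factor it has the form \eqref{CP}, with roots $-\varphi\xi$, $-(1+\eps)\varphi\xi$ and $-2\xi$. So \eqref{CO} holds. Condition \eqref{LeviGR} reads $|b_1|\le C$, $|b_2|\le C|\xi|$, $|b_3|\le C|\varphi|\xi^2$, and it holds as well.

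We assume that for every $(\alpha,\beta)$ in the closed unit ball of $\mathcal B$, and for all data in $G^s(\R)$, the equation $L^\varphi_{\alpha,\beta}u=0$ has a solution in $C^3([0,T]\times\R)$. We shall derive a contradiction.

\subsection{A uniform bound}
We use the Cauchy--Kovalevskaya and Holmgren theorems for coefficients continuous in $t$ and analytic in $x$; see \cite[Sections 17 and 21]{Tr}. They provide a rectangle $\mathcal K=[0,T_1]\times[-T_1,T_1]$, the same for all $(\alpha,\beta)$ in the unit ball, with the following properties. For $\eta\in\C$, the equation $L_{\alpha,\beta}u=0$ has on $\mathcal K$ a solution $u_{\alpha,\beta,\eta}$ with the Cauchy data of $\esp^{\eta(x-2t)}$. This solution is holomorphic in $(\alpha,\beta,\eta)$ and bounded by $C\esp^{C|\eta|}$. Every $C^3$ solution for $L^\varphi_{\alpha,\beta}$ with the same data agrees with it on $\mathcal K$.

Consider data with finite norm $\sup_{j,x}|g^{(j)}(x)|/j!^s$. The pairs consisting of such data and a $C^3$ solution form a Fr\'echet space, which by assumption projects onto the space of data. The function $\esp^{\irm\xi x}$ has norm at most $\esp^{s|\xi|^{1/s}}$. The open mapping theorem therefore gives
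\begin{equation}\label{baire}
\sup_{\mathcal K}|u_{\alpha,\beta,\irm\xi}|\le C\esp^{2s|\xi|^{1/s}},\qquad\xi\in\R,
\end{equation}
with $C$ depending on $(\alpha,\beta)$.

For fixed $C$, the set of $(\alpha,\beta)$ satisfying \eqref{baire} is closed. By Baire's theorem, \eqref{baire} holds with one constant on some ball. Pairs vanishing near $t=0$ are dense in $\mathcal B$. So we may assume that the centre of this ball vanishes on $[0,T_0]$, where $0<T_0\le\min\{T_1,1/4\}$. For $t\le T_0$ the solution depends only on the coefficients for $t\le T_0$. Hence \emph{\eqref{baire} holds on $\mathcal K\cap\{t\le T_0\}$, with one constant, for all $(\alpha,\beta)$ in a neighbourhood of $0$.}

\subsection{Selecting a broken ray}
For large $\La$ put
\[
\ell=\La^{-1/s},\qquad J=\lfloor T_0/(2\ell)\rfloor,\qquad t_j=j(\ell+1-\esp^{-\ell}),
\]
so that $t_J\le T_0$. Start at $(t_j,t_j)$ and follow $X$ for the time $\ell$. Along this arc $y=1-\esp^{-(t-t_j)}$. If we then follow $Y$, we arrive at $(t_{j+1},t_{j+1})$.

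Choose smooth $\beta_j\ge0$ with integral $1$, supported in $(t_j,t_j+1/\La)$. Choose smooth $\alpha_j$ such that $1+\alpha_j$ decreases from $1$ to $0$ within $(t_j+\ell-1/\La,t_j+\ell)$ and is constant on either side. We can do this with $C^{k'}$ norms $O(\La^{k'+1})$. For $\alpha=\sum_{j<J}z_j\alpha_j$ and $\beta=\sum_{j<J}\zeta_j\beta_j$ define
\[
u_j=\prod_{l<j}(1+\partial_{z_l})\partial_{\zeta_l}\,u_{\alpha,\beta,\eta}\Big|_{z=\zeta=0},\qquad W_j(\eta)=u_j(t_j,t_j).
\]
Thus $u_0=\esp^{\eta(x-2t)}$ and $W_0=1$. The function $W_J$ is entire and of exponential type. Cauchy's inequalities on the polydisc of radius $\La^{-k'-3}$ give
\begin{equation}\label{imag}
|W_J(\irm\xi)|\le C(2\La^{2k'+6})^J\esp^{2s|\xi|^{1/s}},\qquad\xi\in\R,
\end{equation}
with $C$ independent of $\La$.

\begin{lem}\label{lemrec}
We have $Yu_j=0$ for $t\ge t_j$. Moreover, $u_{j+1}=\wt u$ for $t\ge t_j+\ell$, where
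\begin{equation}\label{rec}
Xv=v_1,\qquad X_\eps v_1=\partial_xv+2\beta_j\partial_xu_j,\qquad Y\wt u=(1+\alpha_j)v,
\end{equation}
and $v$, $v_1$, $\wt u$ vanish at $t=t_j$.
\end{lem}

\begin{proof}
Suppose that $Yu_j=0$ for $t\ge t_j$, as is the case for $j=0$. The operator involves only derivatives of $\alpha$. So for $t\ge t_j$ its coefficients do not depend on $z_l,\zeta_l$ with $l<j$. For $t\le t_j$ the solution does not depend on $z_j,\zeta_j$. Note also that the support of $\beta_j$ precedes that of $\alpha_j$.

Differentiating the equation, we find that $u_{j+1}=w+w'$, where $w$ and $w'$ have zero data at $t_j$ and
\[
SYw=-\beta_j\partial_tu_j=2\beta_j\partial_xu_j,\qquad SYw'=[S,\alpha_j]Yw-[SY,c_{\alpha_j}]w.
\]
Put $v=Yw$. The first equation gives the first two equations of \eqref{rec}. Since $Sv=0$ on the support of $\alpha_j$, the second reads $SY(w'+c_{\alpha_j}w)=S(\alpha_jv)$. By uniqueness, $Y(w'+c_{\alpha_j}w)=\alpha_jv$.

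Hence $\wt u=w+w'+c_{\alpha_j}w$ satisfies the third equation of \eqref{rec}. For $t\ge t_j+\ell$ both $c_{\alpha_j}$ and $1+\alpha_j$ vanish. There $u_{j+1}=\wt u$ and $Yu_{j+1}=0$.
\end{proof}

\subsection{Real exponentials}
Let $\eta\ge1$. Consider the functions which, at each time $t\le T_0$, have the form $\int\esp^{bx}\,d\mathfrak m(b)$ with $\mathfrak m$ a finite nonnegative measure on $[\eta,\eta\esp^{2t}]$. This class is preserved by $\partial_x$ and by multiplication by nonnegative functions of $t$. It is also preserved by solving $Xf=g$, $X_\eps f=g$ or $Yf=g$ with zero data. The reason is that the backward flows from $t$ to $t'$ are affine in $x$, with slope in $[1,\esp^{2(t-t')}]$.

The Picard iteration for \eqref{rec} converges in total variation, since $\partial_x$ acts on these measures with norm at most $2\eta$. So, by induction on $j$, the functions $u_j$, $v$, $v_1$, $\wt u$ belong to the class for $t\ge t_j$. Each of them therefore satisfies
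\[
0\le\eta f\le\partial_xf\le2\eta f.
\]

Restrict these functions to the arc of $X$ issuing from $(t_j,t_j)$. We use the parameter $\tau=t-t_j\in[0,\ell]$ and denote $d/d\tau$ by a dot. On the arc $0\le y\le\tau$, and
\begin{equation}\label{ode}
\begin{aligned}
\dot v&=v_1,&\dot v_1&=\partial_xv-\eps y\,\partial_xv_1+2\beta_j\partial_xu_j,\\
\dot u_j&=-(2-y)\partial_xu_j,\qquad&\dot{\wt u}&=(1+\alpha_j)v-(2-y)\partial_x\wt u.
\end{aligned}
\end{equation}
Moreover $u_j(0)=W_j$ and, by Lemma \ref{lemrec}, $\wt u(\ell)=W_{j+1}$.

\smallskip
{\bf Upper bound.} By \eqref{ode}, we have $u_j\le W_j$, $\ddot v\le2\eta v+4\eta\beta_jW_j$ and $\dot{\wt u}\le v$. It follows that
\[
0\le W_{j+1}\le4\eta\,\esp^{2\sqrt\eta}\,W_j.
\]
So, for fixed $\La$, the function $W_J$ has exponential type zero along the positive real axis.

We use the Phragm\'en--Lindel\"of theorem in the following form \cite[Theorem 6.2.4]{Bo}. If a function of exponential type in the right half-plane has type at most zero on the positive axis, then it is bounded by its supremum on the imaginary axis. Apply this to $W_J(\eta)\exp(-C_s\eta^{1/s})$, where $C_s=2s/\cos\frac{\pi}{2s}$. By \eqref{imag} we obtain
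\begin{equation}\label{upper}
W_J(\La)\le C(2\La^{2k'+6})^J\esp^{C_s\La^{1/s}}.
\end{equation}

\smallskip
{\bf Lower bound.} Take $\eta=\La$. Below, $c$ denotes positive constants independent of $\La$ and $j$. By \eqref{ode}, $v$ is nondecreasing, $u_j\ge\esp^{-4}W_j$ for $\tau\le1/\La$, and
\begin{equation}\label{sub}
\ddot v+2\eps\La\tau\,\dot v\ge\La v+2\La\beta_ju_j.
\end{equation}
This gives $\dot v\ge c\La W_j$ on $[1/\La,2/\La]$, and hence $v(2/\La)\ge cW_j$.

Let $3\tau\le\ell$. Integrating \eqref{sub} from $\tau$ to $\tau'\in[2\tau,3\tau]$, we get
\[
\La\tau\,v(\tau)\le\dot v(\tau')+6\eps\La\tau\,v(3\tau).
\]
A second integration, over $\tau'\in[2\tau,3\tau]$, yields $\La\tau^2v(\tau)\le(1+6\eps\La\tau^2)v(3\tau)$. Therefore
\[
v(3\tau)\ge\frac{v(\tau)}{7\eps}=3^Hv(\tau),\qquad(\eps\La)^{-1/2}\le\tau\le\ell/3.
\]
Since $s>2$, we have $\ell\sqrt\La\to\infty$, and iteration gives $v(\ell/2)\ge c(\ell\sqrt\La)^HW_j$.

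Finally, $\dot{\wt u}\ge(1+\alpha_j)v-4\La\wt u$, and $\alpha_j=0$ on $[\ell-2/\La,\ell-1/\La]$. So for large $\La$
\[
W_{j+1}\ge\esp^{-8}\La^{-1}v(\ell/2)\ge c\La^{2k'+8}W_j\ge\La^{2k'+7}W_j.
\]

Comparing with \eqref{upper}, we find that $(\La/2)^J\le C\esp^{C_s\La^{1/s}}$. This is impossible for large $\La$, because $J\sim T_0\La^{1/s}/2$. Theorem \ref{thmC} is proved. \qed

\begin{remark}\label{remm}
Let $m>3$ and let $L$ be the operator of Theorem \ref{thmC}. Put $Y'=\prod_{l=3}^{m-1}(D_t+lD_x)$. The operator $LY'$ has order $m$ and satisfies \eqref{CO} and \eqref{Levi}. If $LY'u=0$, then $Y'u$ solves the equation for $L$. Any three Gevrey data for $Y'u$ can be produced by suitable Gevrey data for $u$. So the Cauchy problem for $LY'$ is not well-posed in $G^s$. Consequently, for every $m\ge3$ and $s>2$, the class $C^\infty G^s$ in Theorem \ref{thmA} cannot be replaced by $C^kG^s$ with a finite $k$ depending only on $m$ and $s$.
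\end{remark}

\end{document}
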